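\documentclass[journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Clique partitions of complements of sparse graphs with $O(n^{6/5})$ cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of partitioning the edges of the complement of a sparse graph into few cliques. For graphs of bounded degree on $n$ vertices, the best bound in the literature is $O(n^{4/3})$, due to Conlon, Fox and Sudakov. Using group divisible designs built from parabolas in characteristic two, we lower it to $O(n^{6/5})$. More generally, the complement of every $d$-degenerate graph on $n$ vertices has a partition into $O(d^{12/5}n^{6/5})$ cliques. Whether the exponent $6/5$ is optimal remains open.
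\end{abstract}

\begin{IEEEkeywords}
Clique partition, pairwise balanced design, group divisible design, leave graph, degenerate graph.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{clique} partition of a graph $G$ is a family of cliques containing each edge of $G$ exactly once. The smallest size of such a family is the \emph{clique partition number} $\cp(G)$. When $G$ is the complement $\overline F$ of a graph $F$, a clique partition is a packing of pairs with arbitrary block sizes and prescribed leave graph $F$. Even a tiny leave is expensive: if $F$ has $n\geq 3$ vertices and a single edge, then $\cp(\overline F)\geq n-1$ by the de Bruijn--Erd\H{o}s theorem \cite{dBE}. A basic question is how much larger $\cp(\overline F)$ can be when $F$ is sparse.

Orlin \cite{Orlin} raised this question for perfect matchings. In that case Wallis \cite{Wallis} obtained the bound $n^{1+o(1)}$, and Gregory, McGuinness and Wallis \cite{GMW} sharpened it to $O(n\log\log n)$. Cavers and Verstra\"ete \cite{CV} treated forests and graphs of bounded degree. They proved the bound $O(n\log n)$ for forests. For graphs of maximum degree $\Delta=o(n/\log^4n)$, they proved the bound $O(n^{3/2}\Delta^{1/2}\log^2n)$, assuming that certain Steiner systems exist.

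The closest earlier work is that of Conlon, Fox and Sudakov \cite{CFS}. They improved the bound for forests to $O(n\log\log n)$, and showed unconditionally that $\cp(\overline F)=O((mn)^{2/3})$ whenever $F$ has $m\geq\sqrt n$ edges. This gives $O(n^{4/3})$ for graphs of bounded degree, and we know of no better published bound for this class. The exponent $4/3$ arises from a simple trade-off. A design with blocks of size $k$ has about $n^2/k^2$ blocks, and cutting one edge of $F$ out of its block creates about $k$ new blocks.

In this paper, we get past this trade-off by adapting the design to $F$. Most pairs are placed in large blocks, while the edges of $F$ are steered into much smaller ones. Our contributions are as follows.
\begin{enumerate}
\item We construct group divisible designs that split into color classes, each of which is the blow-up of a smaller graph. The points can therefore be rearranged independently in each color.
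\item We prove that $\cp(\overline F)=O(d^{12/5}n^{6/5})$ for every $d$-degenerate graph $F$ on $n$ vertices.\footnote{All constants implied by $O(\cdot)$ are absolute, except in statements about a fixed class of graphs, where they may depend on the class.} This improves the bound $O(d^{2/3}n^{4/3})$ given by \cite{CFS} whenever $d=o(n^{1/13})$.
\item In particular, $\cp(\overline F)=O(n^{6/5})$ for graphs of bounded degree and for planar graphs.
\end{enumerate}
We do not determine the order of magnitude of the worst case. For bounded degree it now lies between $n-1$ and $O(n^{6/5})$.

Section~\ref{s:pre} collects definitions and standard operations on designs. Section~\ref{s:gdd} constructs the group divisible designs and shows that their blocks are evenly distributed. Section~\ref{s:label} embeds a degenerate graph into them, and Section~\ref{s:part} builds the clique partition. Section~\ref{s:con} concludes the paper.

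\section{Preliminaries}\label{s:pre}

All graphs are finite and simple. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Such a graph on $n$ vertices has at most $dn$ edges. For a set $Z$ of vertices, $F-Z$ denotes the graph obtained from $F$ by deleting $Z$.

\subsection{Designs}

A \emph{pairwise balanced design} (PBD) on a finite set $V$ is a family $\B$ of subsets of $V$, called \emph{blocks}, such that any two distinct points lie in exactly one block. Blocks with fewer than two points may always be discarded. A \emph{group divisible design} (GDD) consists of a partition of $V$ into \emph{groups} and a family of blocks which, together with the groups, form a PBD.

Replacing a block $B$ of a PBD by the blocks of a PBD on $B$ gives another PBD. We call this \emph{filling in} $B$. The following standard ingredient is also used, in a similar form, in \cite{CFS}.

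\begin{lemma}\label{fill}
Every set of $k\geq2$ points carries a PBD with at most $6k$ blocks, each of size at most $2\sqrt k$.
\end{lemma}

\begin{proof}
Let $t$ be the power of two with $\sqrt k\leq t<2\sqrt k$. Choose $k$ points of the affine plane of order $t$, and intersect its lines with this set. There are $t^2+t\leq 6k$ lines, each with $t$ points.
\end{proof}

\subsection{From designs to clique partitions}

The next lemma is the usual way of removing edges from a design; see \cite{CFS}.

\begin{lemma}\label{cut}
Let $F$ be a graph on $V$ with $m$ edges, and let $\B$ be a PBD on $V$. If every edge of $F$ lies in a block of size at most $K$, then $\cp(\overline F)\leq|\B|+Km$.
\end{lemma}

\begin{proof}
Take the edges $uv$ of $F$ in turn. Fill in the current block $B$ containing $uv$ with the block $B\setminus\{u\}$ and the pairs $\{u,w\}$, $w\in B\setminus\{u\}$. Blocks only shrink, so each step adds at most $K$ blocks. At the end every edge of $F$ is a block, and the other blocks form a clique partition of $\overline F$.
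\end{proof}

We need the following result only for large $d$.

\begin{theorem}[{\cite[Section 6]{CFS}}]\label{cfs}
If $F$ has $n$ vertices and $m\geq\sqrt n$ edges, then $\cp(\overline F)=O((mn)^{2/3})$.
\end{theorem}

\subsection{Finite fields}\label{s:field}

Let $q=2^\nu$, and fix a basis $e_1,\ldots,e_\nu$ of $\F_q$ over $\F_2$. Let $\Tr:\F_q\to\F_2$ be the trace, and let $e_1^*,\ldots,e_\nu^*$ be the dual basis, so that $\Tr(e_k^*z)$ is the $k$-th coordinate of $z$. Write
\[
A_i=\langle e_1,\ldots,e_i\rangle,
\]
where spans are over $\F_2$. Let $\pi_i:\F_q\to A_i$ be the projection that keeps the first $i$ coordinates.

Fix an integer $\rho$ with $1\leq\rho\leq\nu$, and put $r=2^\rho$. The $r$ elements of $A_\rho$ are called \emph{colors}. For $\rho\leq i\leq\nu$, let
\[
S_i=\langle e_{\rho+1},\ldots,e_i\rangle=A_i\cap\ker\pi_\rho,\qquad |S_i|=2^i/r.
\]
For points $p=(x,y)$ and $p'=(x',y')$ of $\F_q^2$ with $x\neq x'$, their \emph{slope} is $\sigma(p,p')=(y+y')/(x+x')$, and their \emph{color} is $\pi_\rho(\sigma(p,p'))$.

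\section{GDDs from Parabolas}\label{s:gdd}

Fix $i$ with $\rho\leq i\leq\nu$, and consider the additive group $W_i=\F_q^2\times S_i$. For $a\in A_i$, let $\Gamma_i(a)$ be the graph on $W_i$ in which $(p,s)$ and $(p',s')$ are adjacent when $p$ and $p'$ have different first coordinates and
\begin{equation}\label{adj}
\pi_i(\sigma(p,p'))+s+s'=a.
\end{equation}
In this section, we partition $\Gamma_i(a)$ into cliques and study how these cliques meet an arbitrary set.

\subsection{The construction}

For $b\in\F_q$, define
\[
U_b=\{(x,\;bx^2+ax,\;\pi_i(bx)) : x\in\F_q,\ \pi_\rho(bx)=0\}.
\]
Squaring is additive in characteristic two, so $U_b$ is a subgroup of $W_i$. We have $|U_0|=q$, and $|U_b|=q/r$ for $b\neq0$. Let $\B_i(a)$ be the family of all cosets of the subgroups $U_b$, listed separately for each $b$.

\begin{lemma}\label{blocks}
The family $\B_i(a)$ is a clique partition of $\Gamma_i(a)$, and $|\B_i(a)|\leq 2^iq^2$. The graph $\Gamma_i(a)$ is regular of degree $D=q(q-1)/r$.
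\end{lemma}

\begin{proof}
Two points are adjacent exactly when their difference $(x,y,s)$ satisfies
\begin{equation}\label{diff}
x\neq0\quad\text{and}\quad\pi_i(y/x)=s+a.
\end{equation}
A nonzero element of $U_b$ has $x\neq0$ and $y/x=bx+a$, so it satisfies (\ref{diff}).

Conversely, let $(x,y,s)\in W_i$ satisfy (\ref{diff}). There is a unique $b$ with $y=bx^2+ax$. For this $b$,
\[
\pi_i(bx)=\pi_i(y/x)+a=s,\qquad \pi_\rho(bx)=\pi_\rho(s)=0.
\]
Hence $(x,y,s)$ lies in exactly one $U_b$, which proves the first claim.

Each of the $q$ subgroups has at most $|W_i|/(q/r)=2^iq$ cosets. Finally, the degree is $\sum_b(|U_b|-1)=(q-1)q/r$.
\end{proof}

\begin{example}
Let $\F_4=\{0,1,\omega,\omega^2\}$, $e_1=1$, $e_2=\omega$, $\rho=1$, $i=2$ and $a=0$. Then $S_2=\{0,\omega\}$ and $U_0=\{(x,0,0):x\in\F_4\}$. The nonzero elements of $U_1$, $U_\omega$ and $U_{\omega^2}$ are
\[
(\omega,\omega^2,\omega),\qquad(1,\omega,\omega),\qquad(\omega^2,1,\omega),
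\]
respectively. So the $6$-regular graph $\Gamma_2(0)$ on $32$ points is partitioned into $8$ blocks of size four and $48$ blocks of size two.
\end{example}

\begin{remark}\label{blowup}
The families $\B_i(a)$, $a\in A_i$, together form a GDD on $W_i$ whose groups are the sets with constant first coordinate. By (\ref{adj}), the families with $\pi_\rho(a)=c$ cover exactly the pairs $\{(p,s),(p',s')\}$ for which $p$ and $p'$ have color $c$. This condition does not involve $s$ or $s'$. Thus a point may use a different last coordinate in each color, and this is the freedom we exploit.

Taking cosets of pairwise trivially intersecting subgroups as blocks is classical \cite{Andre}. The shape of $U_b$ is adapted from the standard formulas for Kerdock sets \cite{Kantor,DK}, with an arbitrary linear projection in place of the trace.
\end{remark}

\subsection{The distribution of blocks}

The following estimates come from the usual eigenvalue argument, as in the expander mixing lemma \cite{AC}.

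\begin{lemma}\label{mix}
Let $X\subset W_i$ and $\delta=|X|/|W_i|$. For $w\in W_i$, let $\deg_X(w)$ be the number of neighbors of $w$ in $\Gamma_i(a)$ that lie in $X$. Then
\begin{itemize}
\item[(a)] $\displaystyle\sum_{B\in\B_i(a)}\big(|B\cap X|-\delta|B|\big)^2\leq3q|X|$;
\item[(b)] $\displaystyle\sum_{w\in W_i}\big(\deg_X(w)-\delta D\big)^2\leq4q^2|X|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=\sum_{B\in\B_i(a)}\mathbf 1_B\mathbf 1_B^{T}$. Every point is in $q$ blocks, so $M-qI$ is the adjacency matrix of $\Gamma_i(a)$. The characters $\chi$ of $W_i$ form an orthogonal basis of eigenvectors of $M$. The eigenvalue of $\chi$ is the sum of $|U_b|$ over all $b$ such that $\chi$ is trivial on $U_b$. We claim that it is at most $3q$ if $\chi$ is nontrivial.

Write $\chi(x,y,s)=(-1)^{\Tr(\xi x+\eta y+\zeta s)}$, where $\xi,\eta\in\F_q$ and $\zeta\in\langle e^*_{\rho+1},\ldots,e^*_i\rangle$ are not all zero. Note that $\Tr(\zeta\pi_i(z))=\Tr(\zeta z)$ and $\Tr(z^2)=\Tr(z)$ for all $z$. So the value of $\chi$ at the element of $U_b$ with first coordinate $x$ is $(-1)^{\Tr(\theta_bx)}$, where
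\[
\theta_b=\xi+\eta a+\sqrt{\eta b}+\zeta b.
\]
Let $b\neq0$ and $\Lambda=\langle e_1^*,\ldots,e_\rho^*\rangle$. The annihilator of $\{x:\pi_\rho(bx)=0\}$ under the trace form is $b\Lambda$. Hence $\chi$ is trivial on $U_b$ if and only if $\beta=\sqrt b$ satisfies
\[
(\zeta+\lambda)\beta^2+\sqrt\eta\,\beta+(\xi+\eta a)=0
\]
for some $\lambda\in\Lambda$. If this polynomial in $\beta$ were zero, then $\eta=\xi=0$ and $\zeta=\lambda$. The last equality forces $\zeta=0$, a contradiction. So each $\lambda$ accounts for at most two values of $b$, and the eigenvalue is at most $|U_0|+2r\cdot q/r=3q$.

The vector $f=\mathbf 1_X-\delta\mathbf 1$ is orthogonal to the trivial character, and $\|f\|^2\leq|X|$. The sums in (a) and (b) equal $f^TMf$ and $\|(M-qI)f\|^2$, respectively. Both bounds follow because the relevant eigenvalues of $M$ lie in $[0,3q]$.
\end{proof}

\section{Labelings of Degenerate Graphs}\label{s:label}

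In this section, we use the freedom in Remark~\ref{blowup} to put the edges of $F$ in a special position. Fix $j$ with $\rho\leq j\leq\nu$, and let $h=|S_j|=2^j/r$.

A \emph{labeling} of a set of vertices gives each vertex $v$ a point $p_v=(x_v,y_v)\in\F_q^2$ and, for every color $c$, an element $s_v(c)\in S_\nu$. For $i\geq j$, put
\[
\phi_{c,i}(v)=\big(p_v,\pi_i(s_v(c))\big)\in W_i.
\]
The labeling is \emph{proper} if $\phi_{c,j}$ is injective for every color $c$. In that case $\phi_{c,i}$ is injective for all $i\geq j$. Up to $h$ vertices may share a point of $\F_q^2$ in a proper labeling.

Suppose that $x_u\neq x_v$, and let $c$ be the color of $p_u$ and $p_v$. The \emph{type} of the pair $uv$ is
\[
\alpha(u,v)=\sigma(p_u,p_v)+s_u(c)+s_v(c).
\]
Note that $\pi_\rho(\alpha(u,v))=c$. For any $a\in A_i$ and $c=\pi_\rho(a)$, we have
\begin{equation}\label{pull}
\phi_{c,i}(u)\text{ and }\phi_{c,i}(v)\text{ are adjacent in }\Gamma_i(a)
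\iff x_u\neq x_v\text{ and }\pi_i(\alpha(u,v))=a.
\end{equation}
Indeed, applying $\pi_\rho$ to either condition shows that $p_u$ and $p_v$ have color $c$, and then both conditions are the same equation (\ref{adj}).

We call a pair $uv$ with $x_u\neq x_v$ \emph{fitted} if $\alpha(u,v)\in A_\rho$.

\begin{lemma}\label{label}
Let $F$ be a $d$-degenerate graph on $n$ vertices, $d\geq1$. Suppose that
\begin{equation}\label{cond}
r\geq8d^2\quad\text{and}\quad h\geq16dn/q^2.
\end{equation}
Then there are a set $Z$ of at most $1025\,d^2r^2n/q^2$ vertices and a proper labeling of the remaining vertices under which every edge of $F-Z$ is fitted.
\end{lemma}

\begin{proof}
Order the vertices so that each has at most $d$ earlier neighbors, called its \emph{parents}. Two distinct parents of the same vertex are \emph{partners}. There are at most $d^2n$ ordered pairs of partners. So the set $Z_0$ of vertices with more than $q^2/8$ partners has size at most $8d^2n/q^2$.

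We label the vertices outside $Z_0$ in order. Throughout, the labeling stays proper, and labeled partners have distinct points. Call two labeled vertices $u,w$ \emph{close} if $x_u\neq x_w$ and $\pi_j(\alpha(u,w))\in A_\rho$. Call a labeled vertex \emph{heavy} if it is close to more than $q^2/(8d)$ labeled vertices. A vertex that becomes heavy stays heavy.

\smallskip
\emph{Choosing the point.} Let $v$ be the next vertex. Let $u_1,\ldots,u_k$, $k\leq d$, be its labeled parents that are not yet heavy. They have distinct points. We look for $p=(x,y)\in\F_q^2$ with the following properties.
\begin{itemize}
\item[(1)] Fewer than $h$ labeled vertices have point $p$.
\item[(2)] No labeled partner of $v$ has point $p$.
\item[(3)] No labeled vertex close to one of $u_1,\ldots,u_k$ has point $p$.
\item[(4)] $x\neq x_{u_t}$ for $1\leq t\leq k$.
\item[(5)] The colors $c_t=\pi_\rho(\sigma(p,p_{u_t}))$, $1\leq t\leq k$, are distinct.
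\end{itemize}
Property (1) excludes at most $n/h\leq q^2/16$ points. Each of (2) and (3) excludes at most $q^2/8$ points. Property (4) excludes at most $dq\leq q^2/8$ points, since $q\geq r\geq8d$.

For (5), fix $t\neq t'$. There are $q^2/r$ ordered pairs of slopes with the same image under $\pi_\rho$. Each pair determines one line through $p_{u_t}$ and one through $p_{u_{t'}}$. These lines coincide for at most one pair, and otherwise they share at most one point. So at most $q^2/r+q\leq2q^2/r$ points satisfying (4) have $c_t=c_{t'}$. Thus (5) excludes at most $\binom d2\cdot2q^2/r\leq q^2/8$ further points.

In total at most $9q^2/16$ points are excluded. Let $p_v=p$ be any remaining point.

\smallskip
\emph{Choosing the elements $s_v(c)$.} For $1\leq t\leq k$, put
\[
s_v(c_t)=\sigma(p,p_{u_t})+c_t+s_{u_t}(c_t)\in S_\nu.
\]
These assignments do not conflict, by (5). They give $\alpha(u_t,v)=c_t$, so $u_tv$ is fitted.

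Suppose that a previously labeled vertex $w$ had $\phi_{c_t,j}(w)=\phi_{c_t,j}(v)$. Then $p_w=p$ and $\pi_j(\alpha(u_t,w))=\pi_j(\alpha(u_t,v))=c_t$. So $w$ would be close to $u_t$, contrary to (3).

For each other color $c$, choose $s_v(c)\in S_j$ different from $\pi_j(s_w(c))$ for all previously labeled $w$ with $p_w=p$. This is possible by (1). The labeling is still proper, and by (2) labeled partners still have distinct points.

\smallskip
\emph{Counting the heavy vertices.} Let $V_0$ be the set of all labeled vertices at the end, and let $Z_1$ be the set of heavy ones. Put $Z=Z_0\cup Z_1$. The earlier endpoint of an edge of $F-Z$ was never heavy, so every such edge is fitted.

For $v\in V_0$, let $g_c(v)$ be the number of $w\in V_0$ with $x_w\neq x_v$ and $\pi_j(\alpha(v,w))=c$. The number of vertices close to $v$ is $g(v)=\sum_cg_c(v)$. Let $\delta=|V_0|/(q^2h)$. By (\ref{pull}) and Lemma~\ref{mix}(b), applied to the set $\phi_{c,j}(V_0)$ in $\Gamma_j(c)$,
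\[
\sum_{v\in V_0}(g_c(v)-\delta D)^2\leq4q^2n
\]
for each color $c$. The Cauchy--Schwarz inequality now gives
\[
\sum_{v\in V_0}(g(v)-r\delta D)^2\leq4r^2q^2n.
\]
Since $r\delta D\leq n/h\leq q^2/(16d)$, each heavy vertex contributes at least $(q^2/(16d))^2$ to this sum. Hence $|Z_1|\leq1024\,d^2r^2n/q^2$. Adding the bound on $|Z_0|$ completes the proof.
\end{proof}

\section{Clique Partitions of the Complement}\label{s:part}

In this section, we build a PBD from a labeling and then choose the parameters. We sort the pairs by the first nonzero coordinate of their type after position $\rho$. The later this coordinate occurs, the larger the space $W_i$ that we use for the pair, and the fewer vertices a typical block contains. Fitted pairs have no such coordinate, so they all reach the last stage.

\subsection{A design with small blocks on fitted pairs}

\begin{lemma}\label{design}
Let $V$ be a properly labeled set of at most $n$ vertices, where $1\leq n\leq hq^2$. Let $j\leq\ell\leq\nu$ and $\mu=n/(2^\ell q)$. Then $V$ carries a PBD with at most
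\[
q+4^jq^2+45\,r2^\ell q^2
\]
blocks, in which every fitted pair lies in a block of size at most $2\max\{\mu,\sqrt q\}$.
\end{lemma}

\begin{proof}
The pairs $uv$ with $x_u=x_v$ are covered by the $q$ blocks $\{v:x_v=x\}$, $x\in\F_q$. For the other pairs, consider the following list of indices $(i,a)$:
\begin{itemize}
\item[(i)] $(j,a)$ for $a\in A_j\setminus A_\rho$;
\item[(ii)] $(i,c+e_i)$ for $j<i\leq\ell$ and $c\in A_\rho$;
\item[(iii)] $(\ell,c)$ for $c\in A_\rho$.
\end{itemize}
Every $\alpha\in\F_q$ satisfies $\pi_i(\alpha)=a$ for exactly one listed index. To see this, let $k$ be the first position after $\rho$ at which $\alpha$ has a nonzero coordinate, with $k=\infty$ if there is none. The three cases correspond to $k\leq j$, to $k=i$ with $j<i\leq\ell$, and to $k>\ell$.

For each listed $(i,a)$, with $c=\pi_\rho(a)$, take the blocks
\[
\phi_{c,i}^{-1}(B),\qquad B\in\B_i(a).
\]
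The map $\phi_{c,i}$ is injective. So by (\ref{pull}) and Lemma~\ref{blocks}, these blocks cover once each pair with $x_u\neq x_v$ and $\pi_i(\alpha(u,v))=a$, and they cover no other pair. We obtain a PBD on $V$ whose number of blocks is at most
\begin{equation}\label{count}
q+2^j\cdot2^jq^2+\sum_{i=j+1}^{\ell}r2^iq^2+r2^\ell q^2\leq q+4^jq^2+3r2^\ell q^2.
\end{equation}

Every fitted pair lies in a block from case (iii). It remains to fill in those blocks of this case that are too big. Fix a color $c$, let $X=\phi_{c,\ell}(V)$ and $\delta=|X|/|W_\ell|$, and write $k_B=|B\cap X|$ for $B\in\B_\ell(c)$. Call $B$ \emph{large} if $k_B>2\mu$.

If $B$ is a coset of $U_b$ with $b\neq0$, then
\[
\delta|B|\leq\frac{n}{q^22^\ell/r}\cdot\frac qr=\mu.
\]
If such a coset is large, then $k_B-\delta|B|$ exceeds both $k_B/2$ and $\mu$, and so $k_B\leq2(k_B-\delta|B|)^2/\mu$. The cosets of $U_0$ partition $W_\ell$, so their numbers $k_B$ add up to at most $n$. By Lemma~\ref{mix}(a) and the inequality $n\leq hq^2\leq2^\ell q^2$,
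\[
\sum_{B\text{ large}}k_B\leq n+\frac{6qn}{\mu}\leq7\cdot2^\ell q^2.
\]

For every color $c$ and every large $B$ with $k_B\geq2$, fill in $\phi_{c,\ell}^{-1}(B)$ by Lemma~\ref{fill}. This adds at most $42\,r2^\ell q^2$ blocks to (\ref{count}). Since $k_B\leq q$, the new blocks have size at most $2\sqrt q$.
\end{proof}

\subsection{The choice of parameters}

We can now prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every integer $d\geq1$ and every $d$-degenerate graph $F$ on $n$ vertices,
\[
\cp(\overline F)\leq C\,d^{12/5}n^{6/5}.
\]
\end{theorem}

\begin{proof}
Put $N=d^{12/5}n^{6/5}$. Since $\cp(\overline F)\leq n^2$, we may assume that $n$ exceeds any given absolute constant.

First let $d>n^{1/13}$. If $F$ has at least $\sqrt n$ edges, then Theorem~\ref{cfs} gives $\cp(\overline F)=O(d^{2/3}n^{4/3})=O(N)$. Otherwise, add edges until there are $\lceil\sqrt n\rceil$, apply Theorem~\ref{cfs}, and use each added edge as one more clique. This gives $O(n)$ cliques.

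Now let $d\leq n^{1/13}$. Choose $r$, $q$ and $h$, in this order, as the smallest powers of two with
\[
r\geq8d^2,\qquad q\geq d^{9/5}n^{2/5},\qquad h\geq16dn/q^2.
\]
Then $r<16d^2$ and $q<2d^{9/5}n^{2/5}$. Since $d^{-13/5}n^{1/5}\geq1$, we also have
\[
4\,d^{-13/5}n^{1/5}<h<32\,d^{-13/5}n^{1/5}.
\]
In particular, $rh<512\,n^{1/5}\leq q$ for large $n$. Define $\rho$, $j$, $\ell$ and $\nu$ by
\[
2^\rho=r,\qquad2^j=rh,\qquad2^\ell=\min\{rh^2,q\},\qquad2^\nu=q.
\]
Then $\rho\leq j\leq\ell\leq\nu$, condition (\ref{cond}) holds, and $n\leq hq^2$.

Take the set $Z$ and the labeling from Lemma~\ref{label}. Apply Lemma~\ref{design} to the vertices outside $Z$, and then apply Lemma~\ref{cut} to $F-Z$, all of whose edges are fitted. Finally, use each edge of $\overline F$ that meets $Z$ as a clique of its own. This yields
\begin{equation}\label{total}
\cp(\overline F)\leq n|Z|+\big(q+4^jq^2+45\,r2^\ell q^2\big)+2dn\max\{\mu,\sqrt q\}.
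\end{equation}

The first term is $O(d^6n^2/q^2)=O(N)$. Both $4^j$ and $r2^\ell$ are at most $r^2h^2$, so the second term is at most
\[
47\,r^2h^2q^2=O\big(d^4\cdot d^{-26/5}n^{2/5}\cdot d^{18/5}n^{4/5}\big)=O(N).
\]
For the third term, we have $\sqrt q=O(d^{9/10}n^{1/5})$ and $rh^2\geq d^{-16/5}n^{2/5}$. Hence
\[
\mu=\max\Big\{\frac{n}{rh^2q},\frac n{q^2}\Big\}\leq d^{7/5}n^{1/5},
\]
and the third term of (\ref{total}) is $O(N)$ as well.
\end{proof}

Graphs of maximum degree $\Delta$ are $\Delta$-degenerate, and planar graphs are $5$-degenerate. So Theorem~\ref{main} has the following consequences.

\begin{corollary}
Let $F$ be a graph on $n$ vertices.
\begin{itemize}
\item[(1)] If $F$ has maximum degree $\Delta\geq1$, then $\cp(\overline F)=O(\Delta^{12/5}n^{6/5})$.
\item[(2)] If $F$ is planar, then $\cp(\overline F)=O(n^{6/5})$.
\item[(3)] If $F$ is $d$-degenerate, $d\geq1$, then its vertex set carries a PBD with $O(d^{12/5}n^{6/5})$ blocks in which every edge of $F$ is a block.
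\end{itemize}
\end{corollary}

\section{Conclusion}\label{s:con}

We have shown that the complement of a graph of bounded degeneracy can be partitioned into $O(n^{6/5})$ cliques, which improves the exponent $4/3$ of \cite{CFS}. In the construction, blocks have at most $O(n^{2/5})$ points, and the blocks containing edges of $F$ have only $O(n^{1/5})$ points. The main remaining question is whether $n^{1+o(1)}$ cliques always suffice for complements of graphs of bounded degree. Our proof uses a degeneracy ordering in an essential way, so it would also be interesting to obtain the bound $O(n^{6/5})$ for all graphs with $O(n)$ edges.

\end{document}
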